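\documentclass[11pt]{amsart}
\usepackage[utf8]{inputenc}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1in]{geometry}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb R}
\newcommand{\E}{\mathbb E}
\renewcommand{\P}{\mathbb P}
\newcommand{\one}{\mathbf 1}
\newcommand{\poly}{\operatorname{poly}}
\allowdisplaybreaks

\begin{document}

\title[Longest chain constants and the dimension]{Longest chain constants increase with the dimension, up to a bounded lag}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We compare the constants $c_d$ in the law of large numbers for the longest chain among uniform random points of $[0,1]^d$. Bollob\'as and Winkler showed in 1988 that $c_d<e$ and $c_d\to e$, but it is not known whether the sequence is increasing. We prove that it is increasing up to a bounded lag: there is an absolute constant $K$ such that $c_{d'}>c_d$ for all $d\ge1$ and all $d'\ge d+K$. We do not obtain $K=1$.

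The proof transports a random chain from dimension $d$ to dimension $d+k$, and uses the law of the resulting path as the weight in a second moment argument.
\end{abstract}

\maketitle

\section{Introduction}

We study directed last passage percolation through random points in $d$ dimensions. Place $N$ independent uniform points in $[0,1]^d$, and write $x<y$ if every coordinate of $x$ is smaller than the corresponding coordinate of $y$. A \emph{chain} is a set of points that is totally ordered by this relation. Let $H_d(N)$ be the size of the largest chain. Bollob\'as and Winkler \cite{BW} proved that
\begin{equation}\label{eq:lln}
\lim_{N\to\infty}\frac{H_d(N)}{N^{1/d}}=c_d\qquad\text{in probability},
\end{equation}
for constants that satisfy
\begin{equation}\label{eq:BW}
\frac{d}{(d!)^{1/d}\,\Gamma(1+1/d)}\le c_d<e .
\end{equation}
Only $c_1=1$ and $c_2=2$ are known exactly. By \eqref{eq:BW} the sequence tends to $e$ from below, so one expects it to be increasing. This has remained unproved since \cite{BW}. There is no obvious monotone coupling: a new coordinate destroys most comparisons between points, and it also changes the normalisation in \eqref{eq:lln}.

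In this article we show that monotonicity can fail only over a bounded range. For an absolute constant $K$,
\[
c_{d'}>c_d\qquad\text{whenever } d\ge1\text{ and } d'\ge d+K
\]
(Theorem \ref{thm:main}). This falls short of full monotonicity, which is the case $K=1$.

The two dimensions are compared directly, without determining either constant. Informally, the mechanism is as follows. The law of a chain that occurs in a Poisson process has bounded marginal densities. One can add $k$ coordinates to such a chain at almost no cost in entropy, provided the fluctuations of its $\ell^1$ norm are stretched by the factor $1+k/(2d)$. Consider two of the new paths that separate for $t$ steps and then meet again. The stretching multiplies their contribution to the second moment by about $t^{k/4}$. On the other hand, the paths must also meet in the new coordinates, which gives a factor of about $t^{-k/2}$. For large $k$ the product decays fast enough to be summed over all patterns of overlap.

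\subsection{Longest chains in higher dimensions}
For $d=2$ the problem is Ulam's problem on increasing subsequences. Hammersley \cite{Ham} proved that the limit exists, and its value was found by Logan and Shepp \cite{LS} and by Vershik and Kerov \cite{VK}. In general dimension, Bollob\'as and Brightwell extended \eqref{eq:lln} to other ordered spaces \cite{BB91} and proved concentration inequalities \cite{BB92}. The constants $c_d$ appear in the Hamilton--Jacobi limits of a growth model \cite{Sep} and of nondominated sorting \cite{CEH}. They were estimated numerically for small $d$ in \cite{BGKM}.

Recently Pittel \cite{Pit} replaced $e$ in \eqref{eq:BW} by a smaller constant that depends on $d$. Together with the lower bound in \eqref{eq:BW}, this gives $c_{d'}>c_d$ once $d'$ is large enough in terms of $d$, but the lag obtained in this way is unbounded. We know of no earlier comparison with a lag that is uniform in $d$.

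Several ingredients of the proof are borrowed. Weighted second moments over the overlaps of two paths are classical in oriented percolation \cite{CD} and on trees \cite{Ly}. Bounded marginals are the continuous form of the spread condition in the theory of thresholds \cite{Tal10,FKNP}, which is linked to the second moment method in \cite{MNSZ}. The decomposition of a chain into coordinate totals and proportions also appears in \cite{Pit}. We use Talagrand's concentration inequality \cite{Tal95} and the R\'enyi entropy power inequality of Bobkov and Chistyakov \cite{BC}.

\subsection{Organisation of the paper}
Section \ref{sec:results} contains the results and the two inequalities that we quote. In Section \ref{sec:layers} we pass to a layered environment, give a criterion for bounding $c_D$ from below, and select a random chain in dimension $d$. This chain is transported to dimension $D=d+k$ in Section \ref{sec:transport}. Its marginal densities are estimated in Section \ref{sec:density}, and the estimates are summed in Section \ref{sec:sum}. The theorems are proved in Section \ref{sec:proof}. One expansion is left to the Appendix.

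\subsection{Commonly used notation}
We write $\R_+=(0,\infty)$, $|x|$ for the $\ell^1$ norm of a vector, and $g_j(s)=s^{j-1}e^{-s}/(j-1)!$ for the Gamma density. Throughout,
\[
D=d+k,\qquad \theta=\frac{k}{2d},\qquad \ell=\log d .
\]
The parameters $t_0,A,k,d,n$ are chosen in this order, each sufficiently large in terms of the earlier ones. The symbols $O(\cdot)$ and $o(\cdot)$ refer to $d\to\infty$ unless we say otherwise. They may depend on $t_0,A,k$ and are uniform in everything else. A constant $C_*$ may depend on any fixed parameter, but not on the length $n$ of the chain or on a set of indices. We write $\poly(n)$ for a factor of the form $C_*n^{C_*}$.

\section{Model and results}\label{sec:results}

It is convenient to measure the distance from $c_d$ to $e$ by
\[
\delta_d=d\log(e/c_d).
\]
From \eqref{eq:BW} and $d!\le e\sqrt d\,(d/e)^d$ we get
\begin{equation}\label{eq:deltaup}
0<\delta_d\le 1+\tfrac12\log d .
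\end{equation}

\begin{theorem}[Monotonicity with a bounded lag]\label{thm:main}
There is an absolute constant $K\ge1$ such that, for all $d\ge1$ and $d'\ge d+K$,
\begin{equation}\label{eq:main}
\log\frac{e}{c_{d'}}\le\Big(\frac{d}{d'}\Big)^{1/20}\log\frac{e}{c_d}.
\end{equation}
In particular $c_{d'}>c_d$.
\end{theorem}

Theorem \ref{thm:main} follows by iterating the next comparison.

\begin{theorem}[Adding $k$ dimensions]\label{thm:step}
There is an absolute constant $k_0$ such that, for every $k\ge k_0$ and all $d\ge d_0(k)$,
\[
\delta_{d+k}\le\Big(1+\frac{9k}{10d}\Big)\delta_d .
\]
\end{theorem}

\begin{remark}[The size of the lag]
The constant $K$ given by the proof is very large, and we have not tried to reduce it. Optimising the estimates would not give $K=1$. The sum in Section \ref{sec:sum} needs a gain that is summable in the time $t$ for which two paths stay apart, and one extra coordinate does not provide it.
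\end{remark}

Besides \eqref{eq:lln}, \eqref{eq:BW} and the Mecke formula \cite{LP}, we use the following two results.

First, $H_d(N)$ is a configuration function in the sense of \cite[Section 7.1]{Tal95}. Hence, if $M$ is a median of $H_d(N)$, then
\begin{equation}\label{eq:tal}
\P\{H_d(N)\ge n\}\le2\exp\Big(-\frac{(n-M)^2}{4n}\Big),\qquad n\ge M .
\end{equation}
Second, let $h$ be the density of a sum of $t$ independent random vectors in $\R^j$, uniform on sets of volumes $v_1,\dots,v_t$. The R\'enyi entropy power inequality of order $1+p$ (\cite[Theorem I.1]{BC}, see also \cite[Theorem 1]{RS}) gives, for $p>0$,
\begin{equation}\label{eq:epi}
\int h^{1+p}\le\Big(\frac{(1+p)^{1/p}}{e}\sum_{\tau=1}^tv_\tau^{2/j}\Big)^{-pj/2}.
\end{equation}

\section{Chains in a layered environment}\label{sec:layers}

Let $\Pi_1,\Pi_2,\dots$ be independent Poisson processes of intensity $\lambda$ on $\R^d_+$. A \emph{layered chain} of length $n$ is a sequence $X_1<\dots<X_n$ with $X_j\in\Pi_j$.

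\begin{lemma}\label{lem:layers}
The probability that an open box $B\subset\R_+^d$ contains a layered chain of length $n$ equals the probability that a single Poisson process $\Pi$ of intensity $\lambda$ has a chain of $n$ points in $B$.
\end{lemma}

\begin{proof}
Put $U_0=B$, and let $U_j$ be the set of points of $B$ that lie strictly above some point of $\Pi_j\cap U_{j-1}$. A layered chain of length $n$ exists if and only if $U_n\ne\varnothing$. The same recursion with $\Pi$ in place of every $\Pi_j$ detects chains of $\Pi$. Given its minimal points, a Poisson process on $U_{j-1}$ consists of these points and a Poisson process on $U_j$. By induction, the two sequences $(U_j)$ have the same law.
\end{proof}

\subsection{A second moment criterion}
For a density $\nu$ on sequences $(X_1,\dots,X_n)$ and a set $S\subseteq\{1,\dots,n\}$, let $\nu_S$ be the marginal density of $(X_j)_{j\in S}$. For $S=\varnothing$ it is the total mass.

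\begin{lemma}\label{lem:criterion}
Fix $D\ge2$, $p\in(0,1]$ and $\tilde\lambda,b,\varepsilon>0$. Suppose that for infinitely many $n$ there is a sub-probability density $\nu$ on sequences $X_1<\dots<X_n$ in $\R_+^D$ with $|X_n|\le nb$, whose mass is bounded away from zero, such that
\begin{equation}\label{eq:criterion}
\sum_S\tilde\lambda^{-p|S|}\int\nu_S^{1+p}\le\poly(n)\,e^{\varepsilon n}.
\end{equation}
Then $c_D\,\tilde\lambda^{1/D}\,b/D\ge1-2\sqrt{\varepsilon/p}$.
\end{lemma}

\begin{proof}
Here $o(\cdot)$ refers to $n\to\infty$. Let $U=\sum_S\tilde\lambda^{-|S|}\nu_S$, a function of $(X_1,\dots,X_n)$. Since $p\le1$, the integral $\int\nu U^p$ is at most the left side of \eqref{eq:criterion}. By Markov's inequality, the restriction $\hat\nu$ of $\nu$ to a set $\{U\le\poly(n)e^{\varepsilon n/p}\}$ keeps half of the mass.

In the layered environment of intensity $\tilde\lambda$, let $Z$ be the sum of $\tilde\lambda^{-n}\hat\nu$ over all layered chains of length $n$. Classify pairs of chains by the set $S$ of layers in which they agree. The Mecke formula gives
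\[
\E Z=\int\hat\nu,\qquad \E Z^2=\sum_S\tilde\lambda^{-|S|}\int\hat\nu_S^{\,2}\le\int\hat\nu\,U .
\]
Hence $\P\{Z>0\}\ge(\E Z)^2/\E Z^2\ge e^{-\varepsilon n/p-o(n)}$.

Every chain counted by $Z$ lies in one of polynomially many boxes with integer corners and volume at most $(nb/D+1)^D$. Fix $\iota>0$. Except with probability $e^{-n^2/C_*}$, a single Poisson process has at most $N=\lfloor(1+\iota)\tilde\lambda(nb/D)^D\rfloor$ points in such a box. By Lemma \ref{lem:layers},
\[
\P\{H_D(N)\ge n\}\ge e^{-\varepsilon n/p-o(n)}.
\]
By \eqref{eq:tal}, a median of $H_D(N)$ is at least $(1-2\sqrt{\varepsilon/p}-o(1))n$. Apply \eqref{eq:lln} and let $\iota\to0$.
\end{proof}

\subsection{A random chain in dimension $d$}
From now on, fix
\[
\delta\in(\delta_d,\delta_d+1],\qquad \lambda=e^{\delta-d}.
\]
Then $c_d\lambda^{1/d}>1$, and $\delta\le\ell$ for large $d$. All estimates below are uniform in $\delta$.

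Let $x=(x_1,\dots,x_t)$ be a sequence of \emph{steps} in $\R_+^d$, with partial sums $X_j$ and total $\Delta=X_t$. Let $N(x)\ge1$ be the number of sequences $0<P_1<\dots<P_{t-1}<\Delta$ with $P_j\in\Pi_j\cup\{X_j\}$. Define
\[
w(x)=\E\frac1{N(x)},\qquad m_t(dx)=\lambda^{t-1}w(x)\,dx .
\]
Thus $m_1$ is Lebesgue measure. For $t\ge2$ put
\[
\xi_{\tau a}=\frac{x_{\tau a}}{\Delta_a},\qquad
L_t(\Delta)=\log\Big(\lambda^{t-1}\prod_{a=1}^d\frac{\Delta_a^{t-1}}{(t-1)!}\Big).
\]
Let $d\xi$ be the probability measure under which the $d$ vectors $(\xi_{\tau a})_{\tau\le t}$ are independent and uniform on the simplex.

\begin{lemma}\label{lem:weights}
If $x$ is the concatenation of $x'$ and $x''$, then $w(x)\le w(x')w(x'')$. For $t\ge2$ we have $w(x)=W(\xi,L_t(\Delta))$, where $W(\xi,\cdot)$ is non-increasing. Moreover,
\begin{equation}\label{eq:W}
m_t(dx)=e^{L_t(\Delta)}\,W(\xi,L_t(\Delta))\,d\Delta\,d\xi,\qquad e^L\int W(\xi,L)\,d\xi\le\min\{1,e^L\}.
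\end{equation}
\end{lemma}

\begin{proof}
The sequences that pass through the junction of $x'$ and $x''$ are counted by a product of independent copies of $N(x')$ and $N(x'')$. This proves the first claim.

Dividing coordinate $a$ by $\Delta_a$ shows that $w$ depends only on $\xi$ and on the intensity $\lambda\prod_a\Delta_a$. Raising the intensity increases $N$, so $W(\xi,\cdot)$ is non-increasing. The formula for $m_t$ is a change of variables. By the Mecke formula, $e^L\int W\,d\xi$ is the probability that the box $(0,\Delta)$ contains a layered chain of length $t-1$, so it is at most $1$. It is at most $e^L$ because $W\le1$.
\end{proof}

Let $\mu$ be the restriction of $m_n$ to $\{X_n\in(n,n+1]^d\}$, normalised to be a probability measure. By the last proof, Lemma \ref{lem:layers} and \eqref{eq:lln}, the normalising constant tends to $1$ as $n\to\infty$.

Let $\P_0$ be the law under which all coordinates of all steps are independent exponentials of rate $1$. Then
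\begin{equation}\label{eq:RN}
\frac{d\mu}{d\P_0}\le C_*e^{\delta n}w\le C_*e^{\delta n}.
\end{equation}
By Jensen's inequality, every $F\ge0$ satisfies
\begin{equation}\label{eq:entropy}
\E_\mu F\le\delta n+\log\E_0e^F+C_* .
\end{equation}

We need a crude lower bound on $\delta$ in order to absorb error terms.

\begin{lemma}\label{lem:lower}
For large $d$ we have $\delta\ge d^{-11/10}$.
\end{lemma}

\begin{proof}
Take $t=\lceil d^{21/20}\rceil$ steps with law $\P_0$. Their total has density $p_t(\Delta)=\prod_ag_t(\Delta_a)$, and
\[
L_t(\Delta)\ge|\Delta|-td+\log p_t(\Delta).
\]
The set $\{|\Delta|\le2td\}$ has probability $1-o(1)$ and volume at most $(2et)^d$. Hence $p_t(\Delta)\ge t^{-2d}$ with probability $1-o(1)$. Since $d\log t=o(\sqrt{td})$, the central limit theorem gives $|\Delta|-td\ge3d\log t$ with probability $\frac12-o(1)$.

Under $\P_0$ the array $\xi$ has law $d\xi$ and is independent of $\Delta$. So \eqref{eq:W} gives $\E_0w\le\E_0\min\{1,e^{-L_t}\}\le\frac23$ for $t$ steps. By \eqref{eq:RN} and submultiplicativity, $1\le C_*e^{\delta n}(2/3)^{\lfloor n/t\rfloor}$. Letting $n\to\infty$ gives $\delta\ge t^{-1}\log\frac32$.
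\end{proof}

A set $S=\{j_1<\dots<j_r\}$ determines the $|S|$ intervals of indices $I=(j_{i-1},j_i]$, where $j_0=0$. We call $I$ a \emph{link} if $|I|=1$ and a \emph{gap} otherwise. Write $x_I=(x_\tau)_{\tau\in I}$ and $X_I=\sum_{\tau\in I}x_\tau$. By \eqref{eq:W}, the image of $m_{|I|}$ under $x_I\mapsto X_I$ has density at most $1$.

Use submultiplicativity and integrate out the steps after $j_r$, whose total lies in $(0,n+1]^d$. This shows that the $\mu$-law of $(x_1,\dots,x_{j_r})$ is at most
\begin{equation}\label{eq:product}
\poly(n)\,\lambda^{|S|}\prod_Im_{|I|}(dx_I).
\end{equation}
Finally, set
\[
\pi(S)=\prod_{\text{links}}(1-d^{-9})\prod_{\text{gaps}}d^{-9}|I|^{-2}.
\]

\begin{lemma}\label{lem:test}
Let $q_1,q_2,\dots$ be sub-probability densities on $\R_+^d$. With $\mu$-probability at least $1-1/n$,
\begin{equation}\label{eq:test}
\prod_Ie^dq_{|I|}(X_I)\le\poly(n)\,\frac{e^{\delta|S|}}{\pi(S)}\qquad\text{for all }S .
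\end{equation}
\end{lemma}

\begin{proof}
By \eqref{eq:product}, the left side has mean at most $\poly(n)e^{\delta|S|}$. The weights $\pi(S)$ are those of a defective renewal process, so $\sum_S\pi(S)\le n+1$. Apply Markov's inequality and a union bound.
\end{proof}

\section{Adding $k$ coordinates to a chain}\label{sec:transport}

Let $Q$ be the increasing map that sends the density $g_d$ to $g_D$. Put $s_\pm=d\pm\ell\sqrt d$. For $s>0$ let $s^*$ be the point of $[s_-,s_+]$ closest to $s$, and set
\[
z=\frac{s}{s^*},\qquad \sigma=\frac{1+z}2 .
\]
For a step $x_\tau$ we use this notation with $s=s_\tau=|x_\tau|$. In the Appendix we show that, on $[s_-,s_+]$,
\begin{equation}\label{eq:Q}
\begin{gathered}
Q(s)=s+k+\theta(s-d)+f(s),\\
f=O(\ell^2/d),\qquad f'=O(1/d),\qquad \E_0f(s_1^*)=O(d^{-10}).
\end{gathered}
\end{equation}
The error $f$ must not accumulate along the path, so we cancel it with a delay. Let $m=\lfloor d^{2/3}\rfloor$, take $n$ to be a multiple of $m$, and divide $\{1,\dots,n\}$ into consecutive blocks of length $m$. Let $\varphi_\tau$ be the average of $f(s^*_{\tau'})$ over the block that precedes the block of $\tau$, with $\varphi_\tau=0$ in the first block. By telescoping, every interval $J$ of indices satisfies
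\begin{equation}\label{eq:tele}
\sum_{\tau\in J}\big(\varphi_\tau-f(s_\tau^*)\big)=O(m\ell^2/d)=o(1).
\end{equation}

Sample $x$ from $\mu$. Independently, for each $\tau$, take the following independent variables:
\begin{enumerate}
\item $\eta_\tau$ is $d$ times a Beta$(k,d)$ variable, conditioned on $\eta_\tau\le10\ell$;
\item $\omega_\tau$ is uniform on $\{\omega\in\R_+^k:|\omega|=1\}$;
\item $\Theta_\tau$ satisfies $\P\{\Theta_\tau>u\}=u^{-3/2}$ for $u\ge1$.
\end{enumerate}
The conditioning in (1) removes probability $\P\{\mathrm{Bin}(D-1,10\ell/d)<k\}\le d^{-9}$, and the density of $\eta_\tau$ is at most $2g_k$. Define
\[
\rho_\tau=\Big(1-\frac{\eta_\tau}d\Big)\frac{Q(s_\tau^*)}{s_\tau^*},\qquad
r_\tau^\circ=\frac{\eta_\tau}d\,e^{-\varphi_\tau/k}\,Q(s_\tau^*)\,\sigma_\tau .
\]
Let $\psi(v)=v-1-\log v$ for $v\ge1$ and $\psi(v)=0$ for $v<1$, and put
\[
\kappa(u)=\min\Big\{1,\ \frac1{180}\psi\big(u/d-d^{-1/4}\big)\Big\}.
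\]
Given the variables above, step $\tau$ is \emph{kicked} with probability $\kappa(\rho_\tau s_\tau+r_\tau^\circ)$, independently over $\tau$. Let $r_\tau=r_\tau^\circ+k\Theta_\tau$ if it is kicked, and $r_\tau=r_\tau^\circ$ otherwise. The new path is
\[
\tilde x_\tau=(\rho_\tau x_\tau,\ r_\tau\omega_\tau)\in\R_+^D,\qquad \tilde X_j=\tilde x_1+\dots+\tilde x_j .
\]
Kicks are rare. They spread out the new coordinates along stretches where the original steps are unusually long.

From \eqref{eq:Q},
\begin{equation}\label{eq:basic}
d\log\rho_\tau=k-\eta_\tau+o(1),\qquad r_\tau^\circ=(1+o(1))\,\eta_\tau\,\frac{1+s_\tau/d}2 .
\end{equation}
Hence $\rho_\tau s_\tau+r_\tau^\circ=s_\tau+O(\ell(1+s_\tau/d))$. In particular, a step with $s_\tau>200d$ is always kicked.

\begin{lemma}[Length of the new path]\label{lem:cost}
For large $d$ and $n$, $\ \E|\tilde X_n|\le n(D+0.15\,\theta\delta)$.
\end{lemma}

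\begin{proof}
We drop the index $\tau$ where possible. Since $\E\eta/d=k/D+O(d^{-9})$,
\[
\E[\rho s+r^\circ\mid x]=Q(s^*)\frac{dz+k\sigma}D+\frac kDQ(s^*)\sigma\big(e^{-\varphi/k}-1\big)+O(d^{-9}(s+d)).
\]
The first term equals $Q(s^*)+\beta(s-s^*)$, where
\[
\beta=\frac{Q(s^*)}{s^*}\Big(1-\frac k{2D}\Big)=1+\theta+\frac k2\Big(\frac1{s^*}-\frac1d\Big)+O(\ell^2d^{-2}).
\]
If $s>s^*$ then $s^*=s_+$ and $\beta\le1+\theta$. If $s<s^*$ then $s^*=s_-$ and $\beta\ge1+\theta$. So the first term is at most $s+k+\theta(s-d)+f(s^*)$. The second term equals
\[
-\varphi-\varphi\,\frac{s^*-d}d+O\big(\varphi^2+\ell^3d^{-5/2}+\ell^2d^{-2}|s-s^*|\big).
\]
Sum over $\tau$, using \eqref{eq:tele} and $\sum s_\tau\le d(n+1)$. We obtain
\begin{equation}\label{eq:cost}
\E\sum_\tau(\rho_\tau s_\tau+r_\tau^\circ)\le nD+C_*+O(\ell^3d^{-5/2})n+E_1+E_2,
\end{equation}
where
\[
E_1=O(\ell^2d^{-2})\,\E\sum_\tau|s_\tau-s_\tau^*|,\qquad
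E_2=\E\sum_\tau\Big(-\varphi_\tau\frac{s_\tau^*-d}d+O(\varphi_\tau^2)\Big).
\]

Chernoff's bound for the Gamma law gives $\E_0e^{|s-s^*|/\sqrt d}\le1+d^{-9}$. By \eqref{eq:entropy}, $E_1=O(\ell^2d^{-3/2}\delta)n$.

To bound $E_2$, write $|f|\le C\ell^2/d$ with $C\ge1$, and for a block $B$ put
\[
U_B=\frac{d}{C\ell^2\sqrt m}\sum_{\tau\in B}f(s_\tau^*),\qquad
U_B'=\frac1{\ell\sqrt{dm}}\sum_{\tau\in B}(s_\tau^*-d).
\]
A block $B$ with predecessor $B^-$ contributes $O(\ell^3d^{-3/2})\,\E[U_{B^-}^2+U_B'^2]$ to $E_2$. Under $\P_0$, each of $U_B,U_B'$ has mean $o(1)$ and is a sum of $m$ independent terms bounded by $m^{-1/2}$. Hoeffding's lemma gives $\E_0e^{U_B^2/8}\le2$, and the same for $U_B'$. By \eqref{eq:entropy},
\[
E_2=O\big(\ell^3d^{-3/2}(\delta+1/m)\big)n .
\]
By Lemma \ref{lem:lower}, the right side of \eqref{eq:cost} is therefore $n(D+o(\theta\delta))+C_*$.

It remains to count the kicks. The kick probability is at most $\psi(s/d-\frac12d^{-1/4})/180$. This follows from \eqref{eq:basic} if $s\le200d$, and otherwise the bound exceeds $1$. Since $\P_0\{s\ge vd\}\le e^{-d\psi(v)}$,
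\[
\E_0\exp\Big(\frac d2\,\psi\big(s/d-\tfrac12d^{-1/4}\big)\Big)\le1+d^{-9}.
\]
By \eqref{eq:entropy}, the expected number of kicks is at most $3\delta n/(180d)$. Each has mean size $3k$, so together they contribute at most $\theta\delta n/10$.
\end{proof}

\section{Density estimates}\label{sec:density}

Let $Y$ be a vector and $G$ a positive variable on a $\sigma$-finite measure space. We call $G$ a \emph{majorant} for $Y$ if, for every measurable $\Psi\ge0$, the integral of $\Psi(Y)/G$ is at most $\int\Psi(y)\,dy$.

In the next two lemmas $I$ is an interval of indices. The steps before $I$ are fixed; they enter only through $\varphi$. The steps in $I$ carry the measure $m_{|I|}$, and the auxiliary variables have their usual law. We look for a majorant of $\tilde X_I=\sum_{\tau\in I}\tilde x_\tau$.

\begin{lemma}[Links]\label{lem:link}
If $I=\{\tau\}$, then a majorant for $\tilde X_I$ is
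\[
G_I=\sigma_\tau^{-k}\exp\Big(\varphi_\tau+s_\tau^*-Q(s_\tau^*)+2d^{-9}+\frac{11\ell}d\one\{z_\tau\ne1\}\Big).
\]
\end{lemma}

\begin{proof}
First ignore the kick. Put $b=\eta/d$, $R_1(s)=Q(s^*)z$ and $R_2(s)=e^{-\varphi/k}Q(s^*)\sigma$. The two parts of the new step have norms $(1-b)R_1(s)$ and $bR_2(s)$, and uniform directions. Both $R_1$ and $R_2$ are strictly increasing, so the map from $(s,b)$ to these norms is injective. Its Jacobian is $(1-b)R_1'R_2+bR_1R_2'$. Up to the factor $e^{2d^{-9}}$ for the conditioning of $\eta$, the new step therefore has density at most
\[
\frac{(D-1)!}{(d-1)!}\cdot\frac{s^{d-1}}{R_1^{d-1}R_2^{k-1}\big((1-b)R_1'R_2+bR_1R_2'\big)} .
\]
For $s\in(s_-,s_+)$ this equals $e^{\varphi+s-Q(s)}$, because $g_D(Q)Q'=g_d$. For $s\notin[s_-,s_+]$ we drop the term $bR_1R_2'$ and get the bound
\[
\sigma^{-k}e^{\varphi+s^*-Q(s^*)}\,\frac{s^*Q'(s^*)}{(1-b)Q(s^*)}\le\sigma^{-k}e^{\varphi+s^*-Q(s^*)+11\ell/d}.
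\]
So $G_I$ is a majorant for the step before the kick.

For fixed $\Theta$, the kick is the map $T(x',y)=(x',y+k\Theta y/|y|)$ on $\R_+^d\times\R_+^k$. It is injective, it has Jacobian at least $1$, and it increases the norm. As $\kappa$ is non-decreasing,
\[
\int\big[(1-\kappa(|\tilde x|))\Psi(\tilde x)+\kappa(|\tilde x|)\Psi(T\tilde x)\big]\,d\tilde x\le\int\Psi .
\]
Hence $G_I$ remains a majorant after the kick.
\end{proof}

Now let $I$ be a gap of length $t$, with $\Delta=X_I$. Write $\tilde X_I=(\Delta',Y)\in\R_+^d\times\R_+^k$, and let $Y^\circ$ consist of the first $k-1$ coordinates of $Y$. Let $h$ be the conditional density of $Y^\circ$ given everything except the $\omega_\tau$. Set
\[
\chi=\sum_{a=1}^d\log\frac{\Delta'_a}{\Delta_a},\qquad
u(L)=\begin{cases}1,&L\ge-d/10,\\ e^{-d/10},&L<-d/10.\end{cases}
\]

\begin{lemma}[Gaps]\label{lem:gap}
A majorant for $\tilde X_I$ is
\[
G_I=40\,t^2\,u(L_t(\Delta))\,e^{2|\chi|}\,h(Y^\circ).
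\]
\end{lemma}

\begin{proof}
Integrate out the $\omega_\tau$ first. It then suffices to show that $G_I/h(Y^\circ)$ is a majorant for $(\Delta',R)$, where $R=|Y|=\sum_{\tau\in I}r_\tau$. We use the coordinates $(\Delta,\xi)$ of \eqref{eq:W}.

\smallskip\noindent\textbf{Step 1: The map $\Delta\mapsto\Delta'$.}
Fix $\xi$ and $(\eta_\tau)$. Then $\Delta'=F(\Delta)$, where $F(\Delta)_a=\Delta_a\sum_\tau\xi_{\tau a}\rho_\tau$ and $\rho_\tau$ is a function of $s_\tau=\sum_a\xi_{\tau a}\Delta_a$. By \eqref{eq:Q}, $|\rho_\tau-1|=O(\ell/d)$ and $s|\rho_\tau'(s)|=O(1/d)$. Almost everywhere,
\[
\frac{\partial F_a}{\partial\Delta_c}=\frac{\Delta'_a}{\Delta_a}\one\{a=c\}+\sum_{\tau\in I}x_{\tau a}\,\rho_\tau'(s_\tau)\,\xi_{\tau c}.
\]
The second matrix has rank at most $\min\{t,d\}$ and norm $O(1/d)$ as an operator on $\ell^1$. Thus $F$ minus the identity is $\frac12$-Lipschitz, so $F$ is injective with a $2$-Lipschitz inverse. Moreover,
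\begin{equation}\label{eq:det}
|\det DF|\ge e^\chi\big(1-O(1/d)\big)^{\min\{t,d\}}\ge e^\chi/t
\end{equation}
for all $t\ge2$, once $d$ is large.

\smallskip\noindent\textbf{Step 2: The weight.}
For $L'\in\R$ let
\[
M(\xi,L')=\sup_L\frac{e^LW(\xi,L)}{u(L)}\,e^{-|L-L'|/(t-1)}.
\]
Since $W(\xi,\cdot)$ is non-increasing and $u$ is non-decreasing, the ratio $e^LW/u$ on an interval $[j,j+1]$ is at most $e$ times its value at $j$. By \eqref{eq:W}, this value has $d\xi$-integral at most $1$. Summing over the unit intervals with endpoints in $L'+\mathbb Z$ gives
\begin{equation}\label{eq:M}
\int M(\xi,L')\,d\xi\le2e\sum_{j\ge0}e^{-j/(t-1)}\le2et .
\end{equation}
We have $L_t(\Delta')-L_t(\Delta)=(t-1)\chi$. By \eqref{eq:det}, after the substitution $\Delta'=F(\Delta)$,
\begin{equation}\label{eq:subst}
\frac{e^{L_t(\Delta)}W(\xi,L_t(\Delta))}{u(L_t(\Delta))\,e^{2|\chi|}}\,d\Delta\le t\,M(\xi,L_t(\Delta'))\,d\Delta' .
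\end{equation}
The right side does not depend on the auxiliary variables.

\smallskip\noindent\textbf{Step 3: The variable $R$.}
Now fix $\xi$ and $\Delta'$, let the auxiliary variables be random, and put $\Delta=F^{-1}(\Delta')$ whenever this is defined. We claim that, on this event, $R$ has density at most $7$.

On the event that some step in $I$ is kicked, $R$ contains an independent summand $k\Theta_\tau$. This event contributes density at most $3/(2k)\le1$.

If no step is kicked, then $s_\tau\le200d$ for all $\tau\in I$, and $R=\sum r_\tau^\circ$. Fix all the $\eta_\tau$ except one. Consider two values $\eta<\eta'$ of the remaining variable for which $\Delta$ is defined and all $s_\tau\le200d$. At such a $\Delta$, changing $\eta$ to $\eta'$ moves $F(\Delta)$ by $O(\eta'-\eta)$. By Step 1, the two corresponding values of $\Delta$ differ by $O(\eta'-\eta)$ in $\ell^1$, and so do the two vectors $(s_\tau)_{\tau\in I}$.

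On $(0,200d]^t$, the sum $\sum r_\tau^\circ$ is an $O(\ell/d)$-Lipschitz function of $(s_\tau)$ for the $\ell^1$ norm. Indeed, $\partial r_\tau^\circ/\partial s_\tau=O(\ell/d)$. In addition, $s_\tau$ affects at most $m$ of the $\varphi_{\tau'}$, each with derivative $O(1/(dm))$, and $r_{\tau'}^\circ=O(\ell)$. For fixed $(s_\tau)$, the sum has derivative at least $\frac12-o(1)$ in $\eta$, by \eqref{eq:basic}. Altogether $\sum r_\tau^\circ$ increases by at least $(\eta'-\eta)/3$. As $\eta$ has density at most $2$, this case contributes density at most $6$. The claim follows.

Combine the claim with \eqref{eq:M} and \eqref{eq:subst}. The resulting constant is $7\cdot t\cdot2et\le40t^2$.
\end{proof}

\begin{proposition}\label{prop:density}
Let $\mathcal G$ be an event and $p\in(0,1]$. The law of $(\tilde X_1,\dots,\tilde X_n)$ restricted to $\mathcal G$ has a density $\nu$, and for every $S$,
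\[
\int\nu_S^{1+p}\le\poly(n)\,\lambda^{p|S|}\,\E\Big[\one_{\mathcal G}\prod_IG_I^p\Big].
\]
\end{proposition}

\begin{proof}
The variables $\tilde X_I$ and $G_I$ do not depend on the steps after $I$. Start from \eqref{eq:product} and integrate the intervals one at a time, from the last to the first. Lemmas \ref{lem:link} and \ref{lem:gap} show that $G=\poly(n)\lambda^{|S|}\prod_IG_I$ is a majorant for $(\tilde X_I)_I$, and hence for $(\tilde X_j)_{j\in S}$. In particular this vector has a density. Let $\nu'$ and $\nu''$ be its densities under the measures $\one_{\mathcal G}G^{-1}d\P$ and $\one_{\mathcal G}G^pd\P$. Then $\nu'\le1$, and the conditional H\"older inequality gives $\nu_S^{1+p}\le(\nu')^p\nu''\le\nu''$. Integrate.
\end{proof}

\section{Summing over the overlaps}\label{sec:sum}

Let $A$ be a large absolute constant, to be fixed in Lemma \ref{lem:Phi}, and set
\[
p=\frac{2A}{k-1},\qquad a_\tau=d^{-3}+\Big(\frac{z_\tau-1}{z_\tau+1}\Big)^2 .
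\]
Note that $z/\sigma^2=1-\big(\frac{z-1}{z+1}\big)^2$. We will multiply $\prod G_I$ by the $\theta$-th power of the ratio of the two sides of \eqref{eq:test}. This section chooses the densities $q_t$ and bounds the resulting factors.

\subsection{The contribution of a link}
Let
\[
q_1(x)=z^{1-d}\sigma^{-2}\exp\big(-s^*+\ell^{3/2}\one\{z\ne1\}-d^{-9}\big),\qquad s=|x| .
\]
The region $s\in[s_-,s_+]$ contributes at most $e^{-d^{-9}}$ to $\int q_1$. The two other regions contribute at most $2e^{\ell^{3/2}}s_\pm g_d(s_\pm)$, and $g_d(s_\pm)\le e^{-\ell^2/3}$. So $\int q_1\le1$ for large $d$.

By \eqref{eq:Q}, $k+s^*-Q(s^*)=-\theta(s^*-d)-f(s^*)$. Also $\sigma^{-k}=z^{-\theta d}(z/\sigma^2)^{k/2}$ and $\theta\ell^{3/2}\ge11\ell/d$. Hence, for a link $I=\{\tau\}$,
\begin{equation}\label{eq:linkfinal}
e^kG_I\,\big((1-d^{-9})\,e^dq_1(x_\tau)\big)^{-\theta}\le\exp\big(\varphi_\tau-f(s_\tau^*)+d^{-8}\big)\Big(\frac{z_\tau}{\sigma_\tau^2}\Big)^{(k-1)/2}.
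\end{equation}

\subsection{The contribution of a gap}
For $t\ge2$ and $\Delta\in\R_+^d$ put
\[
v=\frac{|\Delta|}{td},\qquad
\gamma=\frac{(\prod_a\Delta_a)^{1/d}}{tv}\le1,\qquad
\zeta=\frac{4v}{(1+v)^2}\le1,\qquad
\alpha=\min\{t,d\}^{1/100}.
\]
Let $q_t$ be the following probability density. The variable $v$ has density $(1+v)^{-2}$. Independently, the direction $\Delta/|\Delta|$ is uniform with probability $\frac12$, and Dirichlet$(\alpha,\dots,\alpha)$ with probability $\frac12$.

The uniform part gives
\[
q_t(\Delta)\ge\frac{(d-1)!}{(tdv)^d}\cdot\frac\zeta8\ge(etv)^{-d}\frac{\zeta}{8d}.
\]
By Stirling's formula, the ratio of the Dirichlet density to the uniform one is
\[
\frac{\Gamma(\alpha d)}{\Gamma(\alpha)^d\,\Gamma(d)}\Big(\frac\gamma d\Big)^{d(\alpha-1)}\ge\alpha^{(d-1)/2}e^{-d}\gamma^{d\alpha}.
\]
Call $\Delta$ \emph{balanced} if $\alpha\ge e^{13}$ and $\gamma\ge e^{-2/\alpha}$. In that case the ratio is at least $\alpha^{d/4}$. Therefore
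\begin{equation}\label{eq:qt}
\big(e^dq_t(\Delta)\big)^{-\theta}\le(tv)^{k/2}\,(8d/\zeta)^\theta\,\alpha^{-(k/8)\one\{\Delta\text{ balanced}\}}.
\end{equation}
For a gap $I$ of length $t$ define
\[
\Phi_I=\Big[\,2e^kG_I\,\big(d^{-9}t^{-2}\,e^dq_t(X_I)\big)^{-\theta}\Big]^p .
\]

\begin{lemma}\label{lem:Phi}
There are absolute constants $A$ and $k_0$ such that, for $k\ge k_0$, large $d$, and every gap $I$ of length $t$,
\[
\E[\Phi_I\mid x]\le t^{-6}\sum_{\tau\in I}a_\tau+t\,d^{-30}.
\]
\end{lemma}

\begin{proof}
All expectations are conditional on $x$, and all sums are over $\tau\in I$. Put $\Delta=X_I$ and
\[
V=\sum_\tau\Big(\frac{r_\tau}k\Big)^2,\qquad
V_0=\sum_\tau\Big(\frac{1+s_\tau/d}2\Big)^2\ge\frac{t(1+v)^2}4,\qquad
\Lambda=\frac{t(1+v)^2}{4V}.
\]

\smallskip\noindent\textbf{Step 1: A general bound.}
Given the $r_\tau$, the vector $Y^\circ$ is a sum of independent vectors, uniform on simplices of volumes $r_\tau^{k-1}/(k-1)!$. By \eqref{eq:epi}, the mean of $(e^kh(Y^\circ))^p$ over the $\omega_\tau$ is at most
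\[
e^{2A+p}\Big(\frac{(1+p)^{1/p}}e\cdot\frac{k^2}{((k-1)!)^{2/(k-1)}}\Big)^{-A}V^{-A}.
\]
For fixed $A$, the coefficient of $V^{-A}$ tends to $1$ as $k\to\infty$. Now use \eqref{eq:qt}, the relations $pk/2=A+p/2$ and $tv/V=\zeta\Lambda$, and the bound $v\le4/\zeta$. For large $k$, and then large $d$,
\[
\E\Phi_I\le2\sqrt t\;\Xi\,\zeta^{A-1}\,\E\big[e^{2p|\chi|}\Lambda^A\big],\qquad
\Xi=u(L_t(\Delta))^p\,\alpha^{-(A/4)\one\{\Delta\text{ balanced}\}}.
\]

Each ratio $\Delta'_a/\Delta_a$ is an average of the $\rho_\tau$, so \eqref{eq:basic} gives $|\chi|\le1+\max_\tau|\eta_\tau-k|$. The density of $\eta_\tau$ is at most $2g_k$, so $\E e^{|\eta_\tau-k|/\sqrt k}\le C$ for an absolute constant $C$. Since $p\sqrt k\to0$ as $k\to\infty$, Jensen's inequality gives
\[
\E e^{4p|\chi|}\le e^{4p}(Ct)^{4p\sqrt k}\le4t .
\]
For $j\in\{2A,4A\}$ and large $k$ we also have $\E(k/\eta_\tau)^{2j}\le3$. By \eqref{eq:basic} and the convexity of $y\mapsto y^{-j}$,
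\begin{equation}\label{eq:Lambda}
\E\Lambda^j\le4\Big(\frac{t(1+v)^2}{4V_0}\Big)^j\le4 .
\end{equation}
The Cauchy--Schwarz inequality now yields
\begin{equation}\label{eq:general}
\E\Phi_I\le4t\,\Xi\,\zeta^{A-1}\big(\E\Lambda^{2A}\big)^{1/2}\le8t\,\Xi\,\zeta^{A-1}.
\end{equation}

\smallskip\noindent\textbf{Step 2: A reduction.}
If $L_t(\Delta)<-d/10$, then \eqref{eq:general} is at most $8te^{-pd/10}\le td^{-30}$, and we are done. Assume therefore that $L_t(\Delta)\ge-d/10$. Since $(t-1)!\ge\frac e2(t/e)^{t-1}$ for $t\ge2$,
\[
L_t(\Delta)\le(t-1)\big(\delta+d\log(v\gamma)\big)-0.3\,d .
\]
Together with $\delta\le\ell$, this gives
\begin{equation}\label{eq:eligible}
\log v+\log\gamma\ge\frac1{5t}-\frac\ell d .
\end{equation}
If $t\le d^{1/4}$, then $v\ge1+1/(6t)$. So some $\tau\in I$ has $z_\tau\ge1+1/(7t)$, and hence $a_\tau\ge1/(250t^2)\ge t^{-12}$. If $t>d^{1/4}$, then $a_\tau\ge d^{-3}\ge t^{-12}$ for every $\tau$. In both cases $\sum a_\tau\ge t^{-12}$, so it suffices to prove
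\begin{equation}\label{eq:target}
\E\Phi_I\le t^{-18}+td^{-30}.
\end{equation}

\smallskip\noindent\textbf{Step 3: Four cases.}
Let $t_0\ge e^{1300}$ be a large absolute constant, and let $A\ge20000$. The requirements on $t_0$ below do not depend on $A$.

\emph{Case 1: $t\le t_0$.} Here $v\ge1+1/(6t)$, so $\zeta\le1-1/(200t_0^2)$. By \eqref{eq:general}, the bound \eqref{eq:target} holds once $A$ is large in terms of $t_0$. This fixes $A$.

\emph{Case 2: $t>t_0$ and $v\le1+1/\alpha$.} By \eqref{eq:eligible}, $\log\gamma\ge-2/\alpha$, so $\Delta$ is balanced. Then \eqref{eq:general} is at most $8t\min\{t,d\}^{-50}$, which gives \eqref{eq:target}.

\emph{Case 3: $t>t_0$ and $v\ge t^{0.02}$.} Here $\zeta\le4/v\le t^{-0.01}$, and \eqref{eq:general} gives \eqref{eq:target}.

\emph{Case 4: $t>t_0$ and $1+1/\alpha<v<t^{0.02}$.} Here $t(1+v)^2/4\le t^{1.04}$. Let $N$ be the number of $\tau\in I$ with $s_\tau/d\ge1+1/(2\alpha)$. The sum of $s_\tau/d$ over these indices is at least $t/(2\alpha)$.

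If $N\le t^{0.9}$, the Cauchy--Schwarz inequality gives $V_0\ge t^2/(16\alpha^2N)\ge t^{1.08}/16$. By \eqref{eq:Lambda},
\[
\E\Lambda^{2A}\le4\,(16\,t^{-0.04})^{2A}.
\]
If $N>t^{0.9}$, condition on the $\eta_\tau$. By \eqref{eq:basic} and $\alpha\le d^{1/100}$, each of these $N$ steps is kicked with probability at least $\psi(1+1/(4\alpha))/180\ge10^{-4}t^{-0.02}$. It has $\Theta_\tau\ge t^{0.54}$ with probability $t^{-0.81}$. If both happen for some $\tau$, then $V\ge t^{1.08}$ and $\Lambda\le t^{-0.04}$. The probability that this fails for every $\tau$ is at most $\exp(-10^{-4}t^{0.07})$. By \eqref{eq:Lambda} with $j=4A$,
\[
\E\Lambda^{2A}\le t^{-0.08A}+2\exp\big(-\tfrac12\,10^{-4}t^{0.07}\big).
\]
For large $t_0$ both bounds are at most $t^{-40}$. The first inequality in \eqref{eq:general} then gives \eqref{eq:target}.
\end{proof}

\subsection{A renewal estimate}

\begin{lemma}\label{lem:renewal}
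Let $\varepsilon=d^{-10}$. For every sequence of steps,
\[
\sum_S\ \prod_{\text{\rm links }\{\tau\}}e^{-a_\tau}\prod_{\text{\rm gaps }I}\Big(|I|^{-6}\sum_{\tau\in I}a_\tau+|I|\,d^{-30}\Big)\le2(n+1)e^{\varepsilon n}.
\]
\end{lemma}

\begin{proof}
Let $Z_j$ be $e^{-\varepsilon j}$ times the contribution of the sets with $\max S=j$, and let $Z_0=1$. Decompose according to the last gap $(i-t,i]$, if there is one. This gives $Z_j\le1+\Sigma\max_{j'<j}Z_{j'}$, where
\[
\Sigma=\sum_{t\ge2}\ \sum_{t\le i\le j}\Big(t^{-6}\sum_{i-t<\tau\le i}a_\tau+td^{-30}e^{-\varepsilon t}\Big)\exp\Big(-\sum_{i<\tau'\le j}a_{\tau'}\Big).
\]
Consider the first term in the bracket, with $t$ fixed. Each $\tau$ occurs for at most $t$ values of $i$. For each of them the exponential is at most $\exp(-a_{\tau+t}-a_{\tau+2t}-\cdots)$, with indices up to $j$. Since $a_\tau\le2(1-e^{-a_\tau})$, the sum over $\tau$ in one residue class modulo $t$ telescopes to at most $2$. So this term contributes at most $\sum_{t\ge2}2t^{-4}<\frac15$.

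For the second term use $\sum_tte^{-\varepsilon t}\le\varepsilon^{-2}$ and $a_\tau\ge d^{-3}$. It contributes at most $d^{-30}\cdot d^{20}\cdot2d^3$. Hence $\Sigma\le\frac12$, and $Z_j\le2$ by induction.
\end{proof}

\section{Proofs of Theorems \ref{thm:main} and \ref{thm:step}}\label{sec:proof}

\begin{proof}[Proof of Theorem \ref{thm:step}]
Take $A$ and $k_0$ from Lemma \ref{lem:Phi}, with $k_0>2A$ so that $p\le1$. Fix $k\ge k_0$, let $d$ be large, and set
\[
\tilde\delta=\big(1+\tfrac32\theta\big)\delta,\qquad \tilde\lambda=e^{\tilde\delta-D},\qquad b=D+0.2\,\theta\delta .
\]
Let $\mathcal G$ be the event that $|\tilde X_n|\le nb$ and that \eqref{eq:test} holds for the densities $q_t$ of Section \ref{sec:sum}. By Lemma \ref{lem:cost}, Markov's inequality and Lemma \ref{lem:test},
\[
\P(\mathcal G)\ge\frac{0.05\,\theta\delta}{b}-\frac1n ,
\]
which stays away from zero as $n\to\infty$. Let $\nu$ be the density in Proposition \ref{prop:density}. We verify \eqref{eq:criterion}.

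We have $\lambda/\tilde\lambda=e^{k+\delta-\tilde\delta}$ and $(1+\theta)\delta-\tilde\delta=-\theta\delta/2$. Raising \eqref{eq:test} to the power $\theta$, we find that on $\mathcal G$
\[
\Big(\frac\lambda{\tilde\lambda}\Big)^{|S|}\prod_IG_I\le\poly(n)\,\pi(S)^{-\theta}\prod_Ie^{k-\theta\delta/2}\,G_I\,\big(e^dq_{|I|}(X_I)\big)^{-\theta}.
\]
Apply \eqref{eq:linkfinal} to the links. The number of maximal runs of consecutive links exceeds the number of gaps by at most one. By \eqref{eq:tele}, the factors $e^{\varphi_\tau-f(s_\tau^*)}$ multiply to at most $2$ on each run. This accounts for the factor $2$ in the definition of $\Phi_I$.

By Lemma \ref{lem:lower}, $p(\theta\delta/2-d^{-8})\ge d^{-3}$. Also $p(k-1)/2=A\ge1$. Therefore, on $\mathcal G$,
\[
\Big(\frac\lambda{\tilde\lambda}\Big)^{p|S|}\prod_IG_I^p\le\poly(n)\prod_{\text{links }\{\tau\}}e^{-a_\tau}\prod_{\text{gaps }I}\Phi_I .
\]
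Given $x$, the variables $\Phi_I$ for disjoint gaps are independent. Proposition \ref{prop:density} and Lemmas \ref{lem:Phi} and \ref{lem:renewal} now give \eqref{eq:criterion} with $\varepsilon=d^{-10}$.

By Lemma \ref{lem:criterion}, $c_D\tilde\lambda^{1/D}b/D\ge1-O(d^{-5})$. Take logarithms and multiply by $D$. This gives
\[
\delta_D\le\tilde\delta+0.2\,\theta\delta+O(d^{-4})\le(1+1.8\,\theta)\delta ,
\]
where the last step uses Lemma \ref{lem:lower}. The threshold for $d$ does not depend on $\delta$, so we may let $\delta\downarrow\delta_d$. Finally, $1.8\,\theta=9k/(10d)$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:main}]
By Theorem \ref{thm:step} there is an absolute constant $d_1$ such that, for $d\ge d_1$ and $k_0\le k<2k_0$,
\[
\frac{\delta_{d+k}}{\delta_d}\le1+\frac{9k}{10d}\le\Big(\frac{d+k}d\Big)^{19/20}.
\]
Every integer that is at least $k_0$ is a sum of integers from $[k_0,2k_0)$. Hence $\delta_{d'}\le(d'/d)^{19/20}\delta_d$ for $d\ge d_1$ and $d'\ge d+k_0$. This is \eqref{eq:main}.

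For each of the finitely many $d<d_1$, the bounds \eqref{eq:deltaup} show that the same inequality holds for all large $d'$. Choose $K\ge k_0$ large enough to cover these values of $d$. Since $\log(e/c_d)>0$, the inequality \eqref{eq:main} implies $c_{d'}>c_d$.
\end{proof}

\appendix
\section{The expansion in \eqref{eq:Q}}

Let $s\in[s_-,s_+]$ and write $Q(s)=s+y$. Integration by parts gives $\int_0^s(g_d-g_D)=\sum_{j=1}^kg_{d+j}(s)$. By the definition of $Q$, this equals $\int_s^{s+y}g_D$. Dividing by $g_D(s)$ we obtain
\begin{equation}\label{eq:identity}
\int_0^y\Big(1+\frac us\Big)^{D-1}e^{-u}\,du=\sum_{j=0}^{k-1}\ \prod_{i=1}^j\frac{D-i}s .
\end{equation}
Put $\beta=1-d/s=O(\ell/\sqrt d)$. For $0\le u\le2k$ the integrand is $1-\beta u+O(\ell^2/d)$, and the $j$-th summand is $1-\beta j+O(\ell^2/d)$. It follows that $0<y<2k$ and
\[
y-\frac{\beta y^2}2=k-\frac{\beta k(k-1)}2+O(\ell^2/d).
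\]
Hence $y=k+\beta k/2+O(\ell^2/d)$. Since $\beta=(s-d)/d+O(\ell^2/d)$, this proves $f=O(\ell^2/d)$.

The integrand and the summands in \eqref{eq:identity} have derivatives $O(1/d)$ in $s$, and the integrand is $1+o(1)$. Differentiating \eqref{eq:identity} gives $y'=O(1/d)$, so $f'=y'-\theta=O(1/d)$.

Finally, under $\P_0$ the variables $s=s_1$ and $Q(s)$ have densities $g_d$ and $g_D$. The variables $s^*$ and $Q(s^*)$ are their truncations at distance $\ell\sqrt d+O(1)$ from the respective means. By Chernoff's bound, $\E_0s^*=d+O(d^{-10})$ and $\E_0Q(s^*)=D+O(d^{-10})$. Therefore $\E_0f(s^*)=O(d^{-10})$. \qed

\begin{thebibliography}{99}

\bibitem{BW} B. Bollob\'as and P. Winkler, The longest chain among random points in Euclidean space, \emph{Proc. Amer. Math. Soc.} 103 (1988), 347--353.

\bibitem{Ham} J. M. Hammersley, A few seedlings of research, in \emph{Proc. Sixth Berkeley Symp. Math. Statist. Probab.}, vol. 1 (1972), 345--394.

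\bibitem{LS} B. F. Logan and L. A. Shepp, A variational problem for random Young tableaux, \emph{Adv. Math.} 26 (1977), 206--222.

\bibitem{VK} A. M. Vershik and S. V. Kerov, Asymptotics of the Plancherel measure of the symmetric group and the limiting form of Young tableaux, \emph{Dokl. Akad. Nauk SSSR} 233 (1977).

\bibitem{BB91} B. Bollob\'as and G. Brightwell, Box-spaces and random partial orders, \emph{Trans. Amer. Math. Soc.} 324 (1991), 59--72.

\bibitem{BB92} B. Bollob\'as and G. Brightwell, The height of a random partial order: concentration of measure, \emph{Ann. Appl. Probab.} 2 (1992), 1009--1018.

\bibitem{Sep} T. Sepp\"al\"ainen, A growth model in multiple dimensions and the height of a random partial order, arXiv:math/0211066.

\bibitem{CEH} J. Calder, S. Esedo\=glu and A. O. Hero, A Hamilton--Jacobi equation for the continuum limit of nondominated sorting, \emph{SIAM J. Math. Anal.} 46 (2014), 603--638.

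\bibitem{BGKM} E. Breimer, M. Goldberg, B. Kolstad and M. Magdon-Ismail, On the height of a random set of points in a $d$-dimensional unit cube, \emph{Experiment. Math.} 10 (2001), 583--597.

\bibitem{Pit} B. Pittel, On increasing sequences formed by points from a random finite subset of a hypercube, \emph{Electron. J. Combin.} 33 (2026), no. 3, P3.49; arXiv:2505.05365.

\bibitem{CD} J. T. Cox and R. Durrett, Oriented percolation in dimensions $d\ge4$: bounds and asymptotic formulas, \emph{Math. Proc. Cambridge Philos. Soc.} 93 (1983), 151--162.

\bibitem{Ly} R. Lyons, Random walks, capacity and percolation on trees, \emph{Ann. Probab.} 20 (1992), 2043--2088.

\bibitem{Tal10} M. Talagrand, Are many small sets explicitly small?, in \emph{Proc. 42nd ACM Symposium on Theory of Computing} (2010).

\bibitem{FKNP} K. Frankston, J. Kahn, B. Narayanan and J. Park, Thresholds versus fractional expectation-thresholds, \emph{Ann. of Math.} 194 (2021), 475--495.

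\bibitem{MNSZ} E. Mossel, J. Niles-Weed, N. Sun and I. Zadik, A second moment proof of the spread lemma, arXiv:2209.11347.

\bibitem{Tal95} M. Talagrand, Concentration of measure and isoperimetric inequalities in product spaces, \emph{Publ. Math. Inst. Hautes \'Etudes Sci.} 81 (1995), 73--205.

\bibitem{BC} S. G. Bobkov and G. P. Chistyakov, Entropy power inequality for the R\'enyi entropy, \emph{IEEE Trans. Inform. Theory} 61 (2015), 708--714.

\bibitem{LP} G. Last and M. Penrose, \emph{Lectures on the Poisson Process}, Cambridge University Press, 2017.

\bibitem{RS} E. Ram and I. Sason, On R\'enyi entropy power inequalities, \emph{IEEE Trans. Inform. Theory} 62 (2016), 6800--6815.

\end{thebibliography}

\end{document}
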